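# THE LÉVY–ITÔ–KHINTCHINE REPRESENTATION ON ARBITRARY COMBINATORIAL STATE SPACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crane split the jump measure of an exchangeable combinatorial Lévy process into a global part and finitely many kinds of local parts. Crane and Towsner obtained a similar splitting for consistent Markov processes whose state space has disjoint amalgamation of every order. We prove a representation that needs no hypothesis on the state space. It holds for Lévy processes that are exchangeable relative to an arbitrary structure of finite signature, even one without automorphisms. It therefore holds at every state of every consistent exchangeable Markov process on a hereditary class. The jump measure is a canonical, locally finite sum over definable blocks, and each summand is a mixture of relatively exchangeable probability laws. On Fraïssé classes the representation becomes a bijective parametrization by finitely many measures. The theorem fails for unbounded arity, and it fails if relative exchangeability is weakened to invariance under automorphisms.

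## 1. Introduction

A combinatorial Lévy process is a random evolution of a set, graph or other relational structure on $\mathbb N$ whose increments, measured by symmetric difference, are stationary and independent. Crane [6] introduced these processes and showed that each is determined by a $\sigma$-finite rate measure $\mu$. His main theorem [6, Theorem 4.18] represents $\mu$ in the exchangeable case as

$$\mu=\nu_0^*+\sum_{q=1}^{i_k}\sum_{\lambda\vdash q}\mu_\lambda^*, \tag{1}$$

where $i_k$ is the largest arity. The term $\nu_0^*$ is a mixture of ergodic exchangeable laws. Each jump of $\mu_\lambda^*$ is confined to the tuples that contain some finite set of elements.

Formula (1) cannot hold literally on other state spaces. A jump of Kingman's coalescent merges two classes, so it is neither global nor confined to the pairs that contain a given element. We find the form of (1) that holds in general, and prove it in the following settings.

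- *Lévy processes in an arbitrary environment.* Fix any structure $M$ of finite signature, and suppose that the law of the process on a finite set depends only on the structure that $M$ induces there. Then almost every jump fills one of countably many deterministic blocks, and each coordinate lies in finitely many blocks (Theorem 4.1).
- *Markov processes on hereditary classes.* The same decomposition holds at every state of an exchangeable, sampling consistent Markov process (Theorem 4.3). The state space may consist of forests, planar graphs, graphs of bounded degree, or any other hereditary class.
- *Fraïssé classes.* Here the processes correspond bijectively to finite lists of measures on spaces of ergodic laws (Theorem 4.5 and Corollary 4.6). For an environment without relations this recovers (1), with a unique parametrization of the local terms.

**1.1. Relationship to other literature.** Representations of this kind are known for fragmentation–coalescence processes [3], nested fragmentations [11] and graphs [7]. The jumps of Markov processes on two-dimensional arrays are classified in [4]. The most general previous representation that we know is due to Crane and Towsner [9]. It assumes $n$-disjoint amalgamation for all $n$, which already fails for partitions, linear orders and triangle-free graphs. Relative exchangeability was introduced in [8], where the representation theorems assume an ultrahomogeneous environment.

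The closest result in ergodic theory is due to Tsankov [15], who extended work of Nessonov on the symmetric group. He showed that a non-singular action of a Roelcke precompact non-archimedean Polish group is a disjoint union of actions induced from probability-preserving actions of open subgroups. Barritault, Jahel and Joseph [2] proved the analogue for dissociated groups. The existence part of Theorem 4.5 can also be derived from [15]. Theorem 4.1 cannot be derived from any property of the automorphism group. That group may be trivial, and Example 5.2 gives an environment to which Theorem 4.1 applies although its group violates the conclusion of [15].

We borrow two ideas. From [15] comes the idea of working at an extreme level of a rank, where positive functions are forced to have disjoint supports. From Chevalier and Hrushovski [5] comes the study of the weak closure of a set of vectors with finitely many inner products. Their theorem decomposes a Hilbert space, whereas we must partition a measure space. Example 5.1 shows that finitely many inner products do not suffice for this. The additional ingredient is Lemma 6.2.

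**1.2. Outline.** Section 2 illustrates the result for sets, and Section 3 gives the definitions. Section 4 states the theorems, and Section 5 contains examples and counterexamples. Section 6 analyzes relatively exchangeable $\sigma$-finite measures, and Section 7 proves the theorems. Section 8 records what is left open.

## 2. Exposition: set-valued processes

Let $M$ be a partition of $\mathbb N$ into infinitely many infinite classes. Let a subset of $\mathbb N$ evolve by three mechanisms. Each element changes status alone at rate 1. Each class, at rate 1, changes a fair-coin subset of its elements. Finally, a fair-coin subset of all of $\mathbb N$ changes at rate 1.

These mechanisms can be recovered from the rate measure $\mu$ without looking at $M$. Regard $\mathbf 1\{i\in\Delta\}$ as a function of the jump $\Delta$, and so as a vector in $L^2(\mu)$. As $i$ runs through a class $\beta$, these vectors converge weakly to the frequency $\theta_\beta(\Delta)$ of $\Delta$ in $\beta$. As $\beta$ runs through distinct classes, $\theta_\beta$ converges weakly to a global frequency $\theta$. Give these three kinds of vectors dimension 0, 1 and 2.

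Now label each jump by the vectors of highest dimension that are positive on it. The label is an element, a class, or $\theta$, and it identifies the mechanism. The jump is confined to the corresponding singleton, class or whole set, and each element belongs to three such sets. We show that this labeling works in every environment.

## 3. Combinatorial structures

**3.1. Entries and relative exchangeability.** A *signature* is a finite list $\mathcal L=(i_1,\dots,i_k)$ of arities, in nondecreasing order with $i_k\ge1$. An *entry* is a pair $e=(j,a)$ with $j\le k$ and $a\in\mathbb N^{i_j}$, and $I$ is the set of entries. We identify the space $\mathcal L_{\mathbb N}$ of $\mathcal L$-structures on $\mathbb N$ with $2^I$. For a structure $\Delta$ and an injection $\varphi:[n]\to\mathbb N$, let $\Delta^\varphi$ be the pullback to $[n]$. For an entry $e$ and a nonempty finite list $\bar e=(e_1,\dots,e_l)$ of entries, put

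$$A_e=\{\Delta: e\in\Delta\},\qquad A_{\bar e}=A_{e_1}\cap\dots\cap A_{e_l}.$$

A *rate measure* is a Borel measure $\mu$ on $\mathcal L_{\mathbb N}$ with $\mu(\{\emptyset\})=0$ and $\mu(A_e)<\infty$ for all $e$. Combinatorial Lévy processes in continuous time correspond bijectively to rate measures [6, Theorems 4.6 and 4.13]. The state $X_t$ is the symmetric difference of the atoms up to time $t$ of a Poisson process with intensity $dt\otimes\mu$.

Let $M$ be a structure on $\mathbb N$ with a finite signature, which may be empty and need not equal $\mathcal L$.

**Definition 3.1** ([8]). A rate measure or probability measure $\mu$ is *$M$-exchangeable* if $\mu\{\Delta^\varphi=D\}=\mu\{\Delta^\psi=D\}$ for all $D\ne\emptyset$ and all injections $\varphi,\psi:[n]\to\mathbb N$ with $M^\varphi=M^\psi$. A Lévy process is $M$-exchangeable if its rate measure is.

The *type* $\operatorname{tp}_M(x)$ of a tuple $x$ records the equalities and the relations of $M$ that hold among its coordinates. The type of a list of entries consists of their indices $j$ and the type of their concatenated tuples. The type of $e$ *over* a finite set $T\subset\mathbb N$ is obtained by appending the elements of $T$ to the tuple of $e$. Lists of a given length have finitely many types. By inclusion–exclusion, $\mu$ is $M$-exchangeable exactly when

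$$\mu(A_{\bar e})\ \text{ depends only on }\ \operatorname{tp}_M(\bar e). \tag{2}$$

**3.2. Directions and blocks.** Let $\mu$ be an $M$-exchangeable rate measure. For $B\subseteq I$, let $K(B)$ be the weak closure of $\{\mathbf 1_{A_e}:e\in B\}$ in $L^2(\mu)$. The elements of $K=K(I)$ are called *directions*. Put $K^{(0)}=K$, and let $K^{(d+1)}$ be the set of weak accumulation points of $K^{(d)}$. The *dimension* of $f\in K$ is the largest $d$ with $f\in K^{(d)}$.

Lemma 6.1 shows that $K$ is countable and that dimensions are bounded. It also shows that $f(\Delta)$ is the limiting frequency of $\Delta$ along a fixed sequence of entries. We fix a $[0,1]$-valued Borel version of each direction.

**Definition 3.2.** For nonempty $B\subseteq I$, the set $P(B)$ of *principal directions* consists of the elements of $K(B)$ of largest dimension. A jump $\Delta$ *fills* $B$ if $\Delta\subseteq B$ and $f(\Delta)>0$ for every $f\in P(B)$. A *block system* for $\mu$ is a countable family $\mathcal B$ of nonempty subsets of $I$, called *blocks*, such that:

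- (B1) almost every jump fills some block;
- (B2) distinct blocks have different sets of principal directions;
- (B3) each entry of a block $B$ belongs to a non-null set of the jumps that fill $B$.

**3.3. Consistent Markov processes.** Let $\mathcal C$ be a *hereditary class*, that is, a class of finite $\mathcal L$-structures closed under isomorphism and restriction. Let $\mathcal C_{\mathbb N}$ be the set of structures on $\mathbb N$ whose finite restrictions lie in $\mathcal C$. A *consistent exchangeable Markov process* on $\mathcal C$ is given by finite rates $Q(Y,Y')\ge0$, for distinct $Y,Y'\in\mathcal C$ on a common set $[n]$, such that

$$\sum_{Y':\,Y'^\varphi=Z}Q(Y,Y')=Q(Y^\varphi,Z)\qquad\text{for all injections }\varphi:[l]\to[n]\text{ and all }Z\neq Y^\varphi. \tag{3}$$

Rates into structures outside $\mathcal C$ are zero. The resulting finite chains are the restrictions of one process on $\mathcal C_{\mathbb N}$.

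Fix a state $M\in\mathcal C_{\mathbb N}$. By (3) and Kolmogorov's theorem, applied on each set $\{\Delta|_{[n]}\ne\emptyset\}$, there is a unique rate measure $\mu_M$ with

$$\mu_M\{\Delta^\varphi=D\}=Q(M^\varphi,\,M^\varphi\triangle D),\qquad D\ne\emptyset, \tag{4}$$

for all injections $\varphi:[n]\to\mathbb N$. We call it the *jump measure at $M$*.

**3.4. Ergodic decomposition.** Permutations of $\mathbb N$ act on entries, structures and measures. For $H\le\operatorname{Sym}(\mathbb N)$, let $\mathcal E_H$ be the set of ergodic $H$-invariant probability measures on $\mathcal L_{\mathbb N}$. We apply the Farrell–Varadarajan theorem [12, Theorem 3.3] to a countable dense subgroup of $H$. It gives a Borel map $\pi:\mathcal L_{\mathbb N}\to\mathcal E_H$ such that $W\{\pi=W\}=1$ for all $W\in\mathcal E_H$, and $m=\int\pi(\Delta)\,m(d\Delta)$ for every finite $H$-invariant measure $m$. Hence every countable sum $m$ of finite $H$-invariant measures equals $\int W\,\nu(dW)$ for exactly one measure $\nu$ on $\mathcal E_H$, namely $\nu=\pi_*m$.

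## 4. Summary of main theorems

**4.1. Arbitrary environments.**

**Theorem 4.1** (Lévy–Itô–Khintchine representation). *Let $M$ be any structure on $\mathbb N$ with finite signature, and let $\mu$ be an $M$-exchangeable rate measure. Then $\mu$ has exactly one block system $\mathcal B$. The restrictions $\mu_B$ of $\mu$ to the jumps that fill $B$ are mutually singular, and*

$$\mu=\sum_{B\in\mathcal B}\mu_B,\qquad \mu_B=\int_{(0,1]^{P(B)}}W_{B,\theta}\ \nu_B(d\theta), \tag{5}$$

*with the following properties.*

*(a) Each entry lies in finitely many blocks, and each $P(B)$ is finite.*

*(b) Each block is definable: for some finite $T_B\subset\mathbb N$, whether $e\in B$ depends only on the type of $e$ over $T_B$.*

*(c) The measure $\nu_B$ satisfies $\int\sum_f\theta_f\,\nu_B(d\theta)<\infty$. Each $W_{B,\theta}$ is a probability measure under which $\Delta\subseteq B$ and $f(\Delta)=\theta_f$ for all $f\in P(B)$. These conditions determine $\nu_B$, and they determine $W_{B,\theta}$ for almost every $\theta$. Moreover, there is an expansion $M_B$ of $M$ by finitely many relations such that almost every $W_{B,\theta}$ is $M_B$-exchangeable.*

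*(d) The group $G=\operatorname{Aut}(M)$ permutes the blocks, and $g\mu_B=\mu_{gB}$. The stabilizer $G_B$ is open, and $\mu_B$ is in a unique way a mixture of elements of $\mathcal E_{G_B}$.*

Sorting the Poisson atoms by the block that they fill gives the pathwise form

$$X_t=\mathop{\triangle}_{B\in\mathcal B}X^B_t .$$

Here the $X^B$ are independent Lévy processes with rate measures $\mu_B$, and only finitely many of them affect any one entry. The following consequence does not mention directions.

**Corollary 4.2.** *Under the hypotheses of Theorem 4.1, each entry belongs to only finitely many finite sets $\Delta$ with $\mu(\{\Delta\})>0$. Almost every infinite jump has positive limiting frequency along one of countably many fixed sequences of distinct entries.*

**Theorem 4.3.** *For every consistent exchangeable Markov process on a hereditary class $\mathcal C$ and every state $M\in\mathcal C_{\mathbb N}$, the jump measure $\mu_M$ satisfies all conclusions of Theorem 4.1. In particular, for a function $u$ of finitely many entries, the generator at $M$ is the finite sum*

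$$\mathcal Gu(M)=\sum_{B}\iint\big(u(M\triangle\Delta)-u(M)\big)\,W_{B,\theta}(d\Delta)\,\nu_B(d\theta).$$

**4.2. Homogeneous environments.** Suppose now that $M$ is *ultrahomogeneous*: every isomorphism between finite substructures extends to an element of $G=\operatorname{Aut}(M)$. Two subgroups are *commensurable* if their intersection has finite index in both. Put

$$\widehat V=\{g\in G: gVg^{-1}\text{ is commensurable with }V\}.$$

**Definition 4.4.** A *root* is an open subgroup $H\le G$ with $\widehat H=H$. Its set of entries is

$$I_H=\{e:[G_e:G_e\cap H]<\infty\}.$$

An *$H$-datum* is a measure $\nu$ on $\mathcal E_H$ such that $W\{\emptyset\ne\Delta\subseteq I_H\}=1$ for $\nu$-almost every $W$, and $\int W(A_e)\,\nu(dW)<\infty$ for all $e\in I_H$.

**Theorem 4.5.** *Let $M$ be ultrahomogeneous. The roots with $I_H\neq\emptyset$ form finitely many conjugacy classes. If $H_1,\dots,H_n$ represent them, then*

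$$\mu=\sum_{i=1}^n\ \sum_{gH_i\in G/H_i}g\int W\,\nu_i(dW) \tag{6}$$

*is a bijection between lists $(\nu_1,\dots,\nu_n)$, where $\nu_i$ is an $H_i$-datum, and $M$-exchangeable rate measures.*

**Corollary 4.6.** *Let $\mathcal C$ be the class of finite structures that embed in an ultrahomogeneous $\mathcal L$-structure $M$ on $\mathbb N$. Through (4) and (6), consistent exchangeable Markov processes on $\mathcal C$ correspond bijectively to the lists of data for which $W\{M\triangle\Delta\in\mathcal C_{\mathbb N}\}=1$ for $\nu_i$-almost every $W$ and every $i$.*

## 5. Examples

**5.1. Exchangeable Lévy processes.** Let $M$ have no relations. Every open subgroup of $\operatorname{Sym}(\mathbb N)$ lies between the pointwise and setwise stabilizers of a finite set $s$ [10]. So the roots are the setwise stabilizers, and $I_H$ consists of the entries whose tuple contains $s$.

Theorem 4.5 thus parametrizes exchangeable Lévy processes by lists $(\nu_0,\dots,\nu_{i_k})$, where $\nu_q$ is a datum for the stabilizer of $[q]$. Ergodic exchangeable laws are the dissociated ones [1], so $\nu_0$ is the measure in (1). The term of (6) belonging to $\nu_q$ collects the $\mu_\lambda^*$ for which $\lambda$ has $q$ parts.

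**5.2. Partitions.** Let $\mathcal C$ be the class of equivalence relations and let $M$ be as in Section 2. Consider finite sets $C$ of points and classes that contain the class of each of their points. The pointwise stabilizers of two such sets generate that of their intersection, by the same fact for $\operatorname{Sym}(\mathbb N)$ applied within classes and to the set of classes. Hence the roots are the setwise stabilizers of these sets. An entry $(i,j)$ lies in $I_H$ exactly when $C\subseteq\{i,j,[i],[j]\}$.

If $C$ contains two points, or a point and a second class, then every nonempty jump inside $I_H$ destroys transitivity. Four cases remain.

- *Two classes.* They merge. This is Kingman's mechanism.
- *A point and its class.* The point becomes a singleton. It cannot join another class, because no invariant probability law selects one of infinitely many classes. This is erosion.
- *One class.* For the same reason, none of its points joins another class. The class is split by a paintbox [13] with masses $(s_l)$, and the datum satisfies $\int(1-\sum s_l^2)\,\nu(ds)<\infty$. This is dislocation.
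- *The empty set.* These are global jumps, governed by ergodic $G$-invariant laws.

So every consistent exchangeable partition-valued process is uniquely a sum of these four mechanisms. Berestycki [3] obtained such a decomposition for processes whose jumps are coagulations or fragmentations of a single class.

**5.3. Environments without symmetry.** Let $M$ be any graph of bounded degree, possibly rigid, and let $\mathcal L=(1)$. Over a finite set, all but finitely many vertices have the same type. Since the $\mathbf 1_{A_{\bar e}}$ span a dense subspace (see Lemma 6.3), $\mathbf 1_{A_v}$ has a weak limit $\theta$ as $v\to\infty$. The vectors $\mathbf 1_{A_v}-\theta$ are orthogonal for distinct nonadjacent vertices. As in Lemma 6.1, it follows that $\theta(\Delta)=\lim_n|\Delta\cap[n]|/n$ almost everywhere.

The only possible direction of positive dimension is $\theta$. A block of dimension zero is a single jump (see Section 7.2), and it is finite or cofinite by Theorem 4.1(b). Thus almost every jump is finite or has positive density in $\mathbb N$, and each vertex takes part in only finitely many of the finite jumps.

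**5.4. Sharpness of the hypotheses.**

**Example 5.1** (Unbounded arity). Corollary 4.2, and so Theorem 4.1, fails if $M$ may have one relation of each arity.

Let $\mathcal L=(1)$. For $t\in[\frac12,1]$, let $P_t$ be the law of the random set that contains 1 and contains each $n\ge2$ independently with probability $t$. Let $P_{t,n}\le 2P_t$ be $P_t$ conditioned on $n\in\Delta$. Choose polynomials $p_n$ with $\int_{1/2}^1t^jp_n(t)\,dt=\mathbf 1\{j=0\}$ for $0\le j\le n$. Choose $w_n>0$ with $\sum w_n(1+2\|p_n\|_\infty)\le1$. Then

$$\mu=\int_{1/2}^1P_t\,dt+\sum_{n\ge2}w_n\Big(\delta_{\{1,n\}}-\int_{1/2}^1p_n(t)P_{t,n}\,dt\Big)$$

is a finite positive measure. If $|S|\le n$, the $n$th summand gives mass zero to $\{S\subseteq\Delta\}$. Hence $\mu\{S\subseteq\Delta\}$ depends only on $|S|$ and on $S\cap\{1,\dots,|S|\}$.

It follows that $\mu$ is $M$-exchangeable, where the $n$-ary relation of $M$ consists of the tuples of distinct elements that begin with $n$. Lists of a given length still have finitely many types. Yet $\mu(\{\{1,n\}\})=w_n>0$ for every $n\geq2$.

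**Example 5.2** (Invariance is not enough). Let $M$ be the tree in which every vertex has countably infinite degree, and let $G=\operatorname{Aut}(M)$. Let $\mu$ be the rate measure whose restriction to each $A_v$ is the law of the cluster of $v$ in bond percolation with parameter $p\in(0,1)$. Then $\mu$ is $G$-invariant.

For a nonzero $M$-exchangeable measure, the sets (8) below provide a set $E$ of finite positive measure whose translates are pairwise equal or disjoint, up to null sets. Suppose that $\mu$ had such a set, and let $H$ be its stabilizer, a closed subgroup.

If $\mu(E\cap A_v)>0$, then $E$ has finitely many translates under $G_v$, because $\mu(A_v)=1$. The group $G_v$ is topologically generated by copies of $\operatorname{Sym}(\mathbb N)$, which has no proper subgroup of finite index. So $G_v\le H$. Almost every cluster contains an edge, so this applies to two adjacent vertices. Their stabilizers generate a group that is transitive on each side of the bipartition. Therefore $\mu(E\cap A_w)$ is the same positive number for all $w$ on one side. Since $\mu(A_w\cap A_{w'})=p^{\operatorname{dist}(w,w')}$, taking many far-apart vertices $w$ contradicts $\mu(E)<\infty$.

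## 6. Characterization of relatively exchangeable $\sigma$-finite measures

Throughout this section, $\mu$ is a nonzero $M$-exchangeable rate measure and $c=\max_e\mu(A_e)$. The space $L^2(\mu)$ is separable and $K$ is bounded, so $K$ is compact and metrizable in the weak topology. Testing against sets of finite measure shows that every $f\in K$ satisfies $0\le f\le1$ and $\int f\,d\mu\le c$.

**6.1. Directions.**

**Lemma 6.1.** *The inner product takes finitely many values on $K\times K$. The set $K$ is countable, and $K^{(d)}=\emptyset$ for large $d$. For each $f\in K$ there are entries $e_1,e_2,\dots$ with*

$$\frac1n\,|\{i\le n:e_i\in\Delta\}|\longrightarrow f(\Delta)\qquad\text{for almost every }\Delta .$$

*If $\dim f\ge1$, these entries can be taken distinct.*

*Proof.* By (2), the numbers $\mu(A_e\cap A_{e'})$ form a finite set. Every inner product on $K$ is an iterated limit of such numbers, so it lies in the same set. Thus $K$ is uniformly discrete in norm, and it is countable by separability.

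Suppose that $f_n\to f$ weakly in $K$ with $f_n\ne f$. Then $\langle f_n,f\rangle=\|f\|^2$ for large $n$, and so $\|f_n\|^2=\|f\|^2+\|f_n-f\|^2>\|f\|^2$. The largest norm on $K^{(d)}$ therefore decreases strictly with $d$. As there are finitely many norms, $K^{(d)}$ is eventually empty.

Choose $e_n$ so that $u_n=\mathbf 1_{A_{e_n}}-f$ tends weakly to zero. If $f$ is an accumulation point, the $e_n$ can be chosen distinct. For fixed $n$, the products $\langle u_n,u_l\rangle$ take finitely many values and tend to zero, so they vanish for large $l$. Pass to an orthogonal subsequence. Then $\|n^{-1}\sum_{i\le n}u_i\|^2=O(1/n)$, so the averages tend to zero almost everywhere along the squares. The bound $|u_i|\le1$ extends this to all $n$. ∎

**6.2. Conditioning on finitely many directions.** The next lemma is where bounded arity is used. It says that relative exchangeability survives conditioning on the values of finitely many directions.

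**Lemma 6.2.** *Let $f_1,\dots,f_p\in K$. There is an expansion $M'$ of $M$ by finitely many relations such that the image of $\mu|_{A_{\bar e}}$ under $(f_1,\dots,f_p)$ depends only on $\operatorname{tp}_{M'}(\bar e)$.*

*Proof.* Let $m\ge2$ bound the arities of $M$. For each $i\le p$, choose entries $e^i_n=(j_i,a^i_n)$ whose indicators converge weakly to $f_i$. By passing to a subsequence, we have made $j_i$ independent of $n$. Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. For a tuple $x$ and a word $w=(w_1,\dots,w_q)$ with letters in $[p]$, put

$$\tau_w(x)=\lim_{n_1\to\mathcal U}\cdots\lim_{n_q\to\mathcal U}\operatorname{tp}_M\big(x,a^{w_1}_{n_1},\dots,a^{w_q}_{n_q}\big).$$

The limits exist because they are taken in a finite set. Form $M'$ by adding to $M$ the relations $\{x\in\mathbb N^l:\tau_w(x)=\tau\}$, for all $l\le m$, all words $w$ of length at most $m$, and all values $\tau$. There are finitely many of these.

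An equality or a relation of $M$ involves at most $m$ coordinates of $x$ and at most $m$ of the $q$ further tuples. Limits in variables that it does not involve can be deleted. Its truth value in $\tau_w(x)$ can therefore be read from $\tau_{w'}(x')$, for a subword $w'$ and a subtuple $x'$ of length at most $m$. Consequently $\operatorname{tp}_{M'}(x)$ determines $\tau_w(x)$ for words $w$ of every length.

Now let $x$ be the concatenated tuple of $\bar e$. Since $\mu(A_{\bar e})<\infty$ and directions are bounded, $q$ applications of weak convergence give

$$\int_{A_{\bar e}}f_{w_1}\cdots f_{w_q}\,d\mu=\lim_{n_1\to\mathcal U}\cdots\lim_{n_q\to\mathcal U}\mu\big(A_{\bar e}\cap A_{e^{w_1}_{n_1}}\cap\dots\cap A_{e^{w_q}_{n_q}}\big).$$

By (2), the right side is determined by $w$, the indices of $\bar e$, and $\tau_w(x)$. So all mixed moments of the image measure are determined by $\operatorname{tp}_{M'}(\bar e)$. A finite measure on $[0,1]^p$ is determined by its moments. ∎

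**Lemma 6.3.** *Let $f_1,\dots,f_p\in K$, let $Z$ be a set defined by a Borel condition on $(f_1,\dots,f_p)$, and put $\psi=f_1\mathbf 1_Z$. Then $f\mapsto\langle f,\psi\rangle$ takes finitely many values on $K$. Moreover, for some finite $T\subset\mathbb N$, the value $\langle\mathbf 1_{A_e},\psi\rangle$ depends only on the type of $e$ over $T$.*

*Proof.* Single entries have finitely many $M'$-types. By Lemma 6.2, the numbers $\langle\mathbf 1_{A_e},\psi\rangle$ form a finite set. Since $\psi\in L^2(\mu)$, the values on $K$ lie in the same set. Choose $\varepsilon>0$ smaller than all gaps in this set.

The sets $A_{\bar e}$ have finite measure, form a generating $\pi$-system, and cover $\mathcal L_{\mathbb N}\setminus\{\emptyset\}$. Their indicators therefore span a dense subspace of $L^2(\mu)$. Choose a finite linear combination $\psi'$ of them with $\|\psi-\psi'\|<\varepsilon/(2\sqrt c)$. Let $T$ consist of the elements of $\mathbb N$ that occur in the entries used in $\psi'$.

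If $e$ and $e'$ have the same type over $T$, then $\langle\mathbf 1_{A_e},\psi'\rangle=\langle\mathbf 1_{A_{e'}},\psi'\rangle$ by (2). The corresponding values for $\psi$ differ by less than $\varepsilon$, so they are equal. ∎

**6.3. The label of a jump.** Almost every jump has some direction positive on it, since $\mathbf 1_{A_e}(\Delta)=1$ for $e\in\Delta$. Let $d(\Delta)$ be the largest dimension of such a direction, and define the *label*

$$\rho(\Delta)=\{f\in K: f(\Delta)>0,\ \dim f=d(\Delta)\}.$$

For $h\in K$, let $R(h)$ be the set of directions that belong to $\rho(\Delta)$ for a non-null set of jumps $\Delta$ with $h(\Delta)>0$. Since $K$ is countable,

$$\rho(\Delta)\subseteq R(h)\quad\text{for almost every }\Delta\in\{h>0\}. \tag{7}$$

**Proposition 6.4.** *The set $R(h)$ is finite for every $h\in K$.*

*Proof.* We show by downward induction on $d$ that $R(h)$ has finitely many elements of dimension $d$. For large $d$ it has none. Suppose that its elements of dimension greater than $d$ are $f_1,\dots,f_p$. By (7),

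$$\{h>0\}\cap\{d(\Delta)\le d\}=\{h>0\}\cap\{f_1=\dots=f_p=0\}$$

up to a null set. Apply Lemma 6.3 to $h,f_1,\dots,f_p$. It shows that, with $\psi=h\,\mathbf 1\{d(\Delta)\le d\}$, the map $f\mapsto\langle f,\psi\rangle$ takes finitely many values on $K$. This map is positive on the elements of $R(h)$ of dimension $d$, so it is at least some $\delta>0$ on them.

If there were infinitely many such elements, they would have a weak accumulation point $f$. Then $\langle f,\psi\rangle\ge\delta$ and $\dim f>d$. But a direction of dimension greater than $d$ vanishes on $\{d(\Delta)\le d\}$, a contradiction. ∎

**Lemma 6.5.** *For every nonempty $B\subseteq I$, almost every jump that fills $B$ has $\rho(\Delta)=P(B)$.*

*Proof.* Any $f\in K\setminus K(B)$ is a weak limit of indicators of entries outside $B$. Testing against subsets of $\{\Delta\subseteq B\}$ of finite measure shows that $f=0$ almost everywhere on $\{\Delta\subseteq B\}$. So for almost every jump that fills $B$, the positive directions lie in $K(B)$ and include all of $P(B)$. ∎

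## 7. Proofs of main theorems

**7.1. Proof of Theorem 4.1.** If $\mu=0$, take $\mathcal B=\emptyset$. Assume $\mu\neq0$.

*Existence, (a) and (b).* By (7) and Proposition 6.4, almost every label is finite. Let $\mathcal R$ be the countable family of finite sets $r\subseteq K$ for which $\Omega_r=\{\rho=r\}$ is not null. Put

$$B_r=\{e:\mu(A_e\cap\Omega_r)>0\}.$$

Then $B_r$ is nonempty, and almost every jump in $\Omega_r$ is contained in $B_r$. If $e\in B_r$, then $r\subseteq R(\mathbf 1_{A_e})$ by (7). So each entry lies in finitely many of the sets $B_r$.

Fix $r\in\mathcal R$ and $h\in r$. By (7), for almost every $\Delta\in\{h>0\}$, the label consists of the highest-dimensional members of $R(h)$ that are positive at $\Delta$. Also $\Omega_r\subseteq\{h>0\}$ and $r\subseteq R(h)$. Hence $\Omega_r$ is defined, up to a null set, by a Borel condition on the finitely many directions in $R(h)$. Lemma 6.3 therefore applies to $\psi=h\mathbf 1_{\Omega_r}$. Since

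$$B_r=\{e:\langle\mathbf 1_{A_e},\psi\rangle>0\},$$

the set $B_r$ is definable as in (b).

We claim that $P(B_r)=r$. By Lemma 6.3, the values $\langle\mathbf 1_{A_e},\psi\rangle$ with $e\in B_r$ are bounded away from zero. So every $f\in K(B_r)$ is positive on a non-null part of $\Omega_r$. By the definition of the label, either $f\in r$ or $f$ has smaller dimension than the members of $r$. Conversely, let $f\in r$ be the weak limit of $\mathbf 1_{A_{e_n}}$. Since $\langle f,\psi\rangle>0$, we have $e_n\in B_r$ for large $n$, and so $f\in K(B_r)$. This proves the claim.

By the claim and Lemma 6.5, the set of jumps that fill $B_r$ equals $\Omega_r$ up to a null set. Thus $\{B_r:r\in\mathcal R\}$ is a block system satisfying (a) and (b). The measures $\mu_{B_r}=\mu|_{\Omega_r}$ are mutually singular and sum to $\mu$.

*Uniqueness.* Let $\mathcal B'$ be any block system and let $B\in\mathcal B'$. By Lemma 6.5, (B1) and (B2), the set of jumps that fill $B$ equals $\{\rho=P(B)\}$ up to a null set. By (B3), $P(B)\in\mathcal R$ and $B=B_{P(B)}$. By (B1), every $r\in\mathcal R$ occurs.

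*Proof of (c).* Let $B=B_r$. Let $\nu_B$ be the image of $\mu_B$ under the map $\theta_B=(f)_{f\in r}$. It is carried by $(0,1]^r$, and $\int\sum_f\theta_f\,\nu_B(d\theta)\le c|r|$. In particular $\nu_B$ is $\sigma$-finite, so $\mu_B$ disintegrates over $\theta_B$ into probability measures $W_{B,\theta}$. Any representation as in (c) is such a disintegration, which gives uniqueness.

Let $M_B$ be the expansion that Lemma 6.2 provides for the directions in $R(h)$. For each Borel set $Y$, the number $\mu(A_{\bar e}\cap\Omega_r\cap\{\theta_B\in Y\})$ depends only on $\operatorname{tp}_{M_B}(\bar e)$. So if $\bar e$ and $\bar e'$ have the same $M_B$-type, then $W_{B,\theta}(A_{\bar e})=W_{B,\theta}(A_{\bar e'})$ for almost every $\theta$. There are countably many lists, so almost every $W_{B,\theta}$ satisfies (2) relative to $M_B$.

*Proof of (d).* Each $g\in G$ preserves $\mu$, by (2). It acts unitarily on $L^2(\mu)$ and sends $\mathbf 1_{A_e}$ to $\mathbf 1_{A_{ge}}$. So it preserves $K$ and dimension, permutes the blocks, and satisfies $g\mu_B=\mu_{gB}$. The group $G_B$ contains the pointwise stabilizer of $T_B$, so it is open. For $n\in\mathbb Z$, put

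$$E_{B,n}=\Big\{\Delta\text{ fills }B,\ \ 2^n<\sum_{f\in P(B)}f(\Delta)\le2^{n+1}\Big\}. \tag{8}$$

These sets have finite measure. Up to null sets, they partition $\mathcal L_{\mathbb N}$ and satisfy $gE_{B,n}=E_{gB,n}$. Hence $\mu_B$ is a countable sum of finite $G_B$-invariant measures, and Section 3.4 completes the proof. ∎

**7.2. Proofs of Corollary 4.2 and Theorem 4.3.** Let $B$ be a block. If its principal directions have dimension zero, then every $\mathbf 1_{A_e}$ with $e\in B$ is principal. Almost every jump that fills $B$ then equals $B$. Otherwise, by Lemma 6.1, almost every jump that fills $B$ has positive frequency along a fixed sequence of distinct entries, and in particular is infinite. Thus every finite jump of positive rate is itself a block, and Corollary 4.2 follows from Theorem 4.1(a).

For Theorem 4.3, the right side of (4) depends on $\varphi$ only through $M^\varphi$. So $\mu_M$ is $M$-exchangeable and Theorem 4.1 applies. By (4), $\mathcal Gu(M)=\int(u(M\triangle\Delta)-u(M))\,\mu_M(d\Delta)$. Only the finitely many blocks that contain an entry on which $u$ depends contribute to this integral. ∎

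**7.3. Proof of Theorem 4.5.** By ultrahomogeneity, a rate measure is $M$-exchangeable exactly when it is $G$-invariant. Also, $G$ has finitely many orbits on each $\mathbb N^l$. Consequently, for open subgroups $U$ and $V$, the group $U$ has finitely many orbits on $G/V$.

We recall a consequence noted in [14]. For open $V$, the group $\widehat V$ is a union of finitely many double cosets $VgV$, and each of these contains finitely many cosets of $V$. Hence $[\widehat V:V]<\infty$. Commensurable subgroups $V,V'$ have $\widehat V=\widehat{V'}$. So $\widehat V$ is a root, and it is the only root commensurable with $V$. Every root is its own normalizer.

*Step 1: data give rate measures.* Let $\nu$ be an $H$-datum. An entry $e$ lies in $gI_H$ exactly when the $G_e$-orbit of $gH$ is finite. As $G_e$ has finitely many orbits on $G/H$, this happens for finitely many cosets. So $\sum_{gH}g\int W\,\nu(dW)$ is a $G$-invariant rate measure.

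*Step 2: existence.* Given $\mu$ and a root $H$, let $\mu_H$ be the sum of the $\mu_B$ with $\widehat{G_B}=H$. Then $\mu=\sum_H\mu_H$ and $g\mu_H=\mu_{gHg^{-1}}$. There are finitely many $G$-orbits of entries, and each entry lies in finitely many blocks. So there are finitely many $G$-orbits of blocks, and $\mu_H\ne0$ for only finitely many conjugacy classes of roots.

Suppose $\widehat{G_B}=H$ and $e\in B$. The group $G_e$ permutes the finitely many blocks containing $e$, so $[G_e:G_e\cap G_B]<\infty$. Thus $B\subseteq I_H$. Since $[H:G_B]<\infty$, the $H$-orbit of $B$ is finite, and the union of the sets $E_{B',n}$ over this orbit has finite measure. So $\mu_H$ is a countable sum of finite $H$-invariant measures. By Section 3.4, $\mu_H=\int W\,\nu_H(dW)$, and $\nu_H$ is an $H$-datum. The conjugates of $H$ correspond bijectively to $G/H$, so $\mu$ has the form (6).

*Step 3: uniqueness.* Suppose that $\mu=\sum_H\mu'_H$, over countably many roots. Suppose that each $\mu'_H=\int W\,\nu'_H(dW)$ is a mixture of elements of $\mathcal E_H$, and that $g\mu'_H=\mu'_{gHg^{-1}}$. Let $E=E_{B,n}$ satisfy $\mu'_H(E)>0$. We show that $H$ and $G_B$ are commensurable.

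For $g\in G_B$ we have $\mu'_{gHg^{-1}}(E)=\mu'_H(E)$. Distinct cosets of $G_B\cap H$ in $G_B$ give distinct conjugates of $H$. Since $\mu(E)<\infty$, the index $[G_B:G_B\cap H]$ is finite.

Next, let $g$ run through coset representatives of $G_B\cap H$ in $H$. The sets $gE$ are disjoint up to $\mu$-null sets. So for $\nu'_H$-almost every $W$, they are disjoint up to $W$-null sets and have equal $W$-measure. Some such $W$ has $W(E)>0$, and $W$ is a probability measure. Hence $[H:G_B\cap H]$ is finite.

Therefore $H=\widehat{G_B}$. So $\mu'_H$ is carried by the jumps that fill a block with $\widehat{G_B}=H$. These sets are disjoint for different $H$, up to null sets, and thus $\mu'_H=\mu_H$. Section 3.4 then gives $\nu'_H=\nu_H$.

*Step 4: finiteness.* Suppose that $H_1,H_2,\dots$ are pairwise nonconjugate roots with $I_{H_i}\ne\emptyset$. The point mass at the structure $I_{H_i}$ belongs to $\mathcal E_{H_i}$. By Step 1, it gives a nonzero invariant rate measure $\mu^{(i)}$. As there are finitely many orbits of entries, $\mu=\sum c_i\mu^{(i)}$ is a rate measure for suitable $c_i>0$. Step 3 shows that $\mu_{H_i}\neq0$ for all $i$, which contradicts Step 2. ∎

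**7.4. Proof of Corollary 4.6.** Every member of $\mathcal C$ on $[n]$ has the form $M^\varphi$, so $\mu_M$ determines $Q$ by (4). The measure $\mu_M$ is carried by $\{\Delta: M\triangle\Delta\in\mathcal C_{\mathbb N}\}$.

Conversely, let $\mu$ be an $M$-exchangeable rate measure carried by this set. Put $Q(Y,Y')=\mu\{\Delta^\varphi=Y\triangle Y'\}$ for any $\varphi$ with $M^\varphi=Y$. This does not depend on $\varphi$, and it satisfies (3) by additivity. Finally, the set above is $G$-invariant, so it carries the measure (6) exactly when it carries $\nu_i$-almost every $W$ for each $i$. ∎

## 8. Closing remarks

The number of blocks that contain an entry is finite, but it need not be bounded. Let $M$ be a partition into finite classes of unbounded size, and let each class change a fair-coin subset at rate 1. The blocks are then all the nonempty subsets of classes.

Without amalgamation, Theorem 4.3 describes the jump measure at every state but does not parametrize the processes freely, because (3) ties together the components at different states. We have also not constructed the process from a single Poisson process of random maps, as [9] does. Finally, as in (1), the representation reduces $\sigma$-finite measures to probability laws. An Aldous–Hoover description of those laws for a general environment is a separate problem, which we have not solved.
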